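\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\ee}{\mathbf e}\newcommand{\ii}{\mathrm i}\newcommand{\eps}{\epsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cS}{\mathcal S}\newcommand{\cR}{\mathcal R}\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}\newcommand{\cA}{\mathcal A}\newcommand{\cW}{\mathcal W}
\newcommand{\fM}{\mathfrak M}\newcommand{\fd}{\mathfrak d}\newcommand{\sM}{\mathsf M}
\newcommand{\hG}{\widehat G}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\im}{Im}
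\newtheorem{theorem}{Theorem}\newtheorem{lemma}{Lemma}

\begin{document}

\title{Elliptic hypergeometric functions on spherical space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elliptic hypergeometric integrals on the root system $C_n$ are attached to every
spherical three-manifold $S^3/G$. For a non-abelian group $G$ they are sums of
integrals of different dimensions, labelled by flat connections. The
$C_n\leftrightarrow C_m$ transformation and the evaluations of the type I and II
beta integrals are proved for all $G$. The transformation expresses the equality
of supersymmetric indices of Seiberg dual symplectic gauge theories on
$S^1\times S^3/G$. The beta integral of the Poincar\'e homology sphere is written
out explicitly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theory of elliptic hypergeometric integrals starts from the beta integral of
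Spiridonov \cite{S01}. Its multiple versions on the root system $C_n$, known as
the integrals of type I and II, are due to van Diejen and Spiridonov \cite{vDS}.
Rains \cite{R} completed their proof and found a transformation between type I
integrals of different dimensions. Dolan and Osborn \cite{DO} recognized in it the
equality of indices of two gauge theories on $S^1\times S^3$ related by the
symplectic version \cite{IP} of Seiberg duality.

Dual theories should also agree when $S^3$ is replaced by a quotient $S^3/G$.
For cyclic $G\subset SU(2)$ the index was introduced in \cite{BNY} and studied
in \cite{RW}. Kels \cite{K} evaluated the corresponding univariate beta integral.
Spiridonov \cite{S18} evaluated the $C_n$ integrals of both types, stated the
analogue of Rains' transformation as a conjecture, and proposed to pass to more
general lens spaces. Kels and Yamazaki proved such transformations for the same
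groups $G$ in \cite{KY}, and recently extended them to orthogonal gauge groups
\cite{KY2}. The remaining spherical manifolds, beyond the lens spaces, are the
prism, tetrahedral, octahedral and icosahedral ones. Casimir energies of flat
connections on such manifolds have been studied, see e.g.\ \cite{Ju}, but to our
knowledge no beta integral evaluation or transformation was known for them.

There are three obstacles when $G$ is non-abelian. The bases $p$ and $q$ must
coincide, whereas the proofs in \cite{R,S18,KY} exploit their independence.
The representations of $G$ are no longer sums of characters, so that integrals of
different dimensions have to be added. Finally, the analogue of the Weyl
density acquires poles and is not a product of two determinants.

In this work we prove the $C_n\leftrightarrow C_m$ transformation for all
spherical three-manifolds, all ranks, and arbitrary, possibly non-abelian, flavour
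holonomies (Theorem \ref{main}). It implies the evaluation of the type I integral
and of an elliptic Selberg integral (Theorem \ref{typeII}). For the Poincar\'e
sphere the simplest case is formula \eqref{ico}, in which the two irreducible flat
connections appear as two explicit terms next to a contour integral.

The proof has two parts. First, the sum over flat connections is converted into a
finite sum over the roots of one elliptic function (Theorem \ref{bethe}). Such
Bethe sums were introduced by Closset, Kim and Willett \cite{CKW1,CKW2}, and for
$S^3$ they were derived from the integral in \cite{CKW1,BM}. To treat non-abelian
connections we rewrite the integral as an index on the stack of symplectic bundles
over an orbifold curve, and adapt the localization and affine reflection arguments
of Teleman and Woodward \cite{TW}. Second, the two Bethe sums are shown to agree
term by term (Theorem \ref{match}). Each term factorizes over the orbifold points,
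as in \cite{CKW2}, where analogous three-dimensional identities were tested
numerically. We observe that every type of orbifold point occurs already for
$S^3$ with commensurate bases. The Euclidean algorithm then reduces the problem to
Rains' theorem and one theta function identity.

\section{The elliptic beta integral}

For $|p|,|q|<1$ we put $(z;p)_\infty=\prod_{j\ge0}(1-zp^j)$,
$$
\theta(z;p)=(z;p)_\infty(p/z;p)_\infty,\qquad
\Gamma(z;p,q)=\prod_{j,k\ge0}\frac{1-z^{-1}p^{j+1}q^{k+1}}{1-zp^jq^k}.
$$
A sign $\pm$ in the argument of a function stands for the product over both
signs. Throughout the paper $n,m\ge0$ are integers and $F=n+m+2$. Let
$$
I_n(t)=\frac{(p;p)_\infty^n(q;q)_\infty^n}{2^nn!}\int_{\T^n}
\prod_{j<k}\frac1{\Gamma(z_j^{\pm1}z_k^{\pm1};p,q)}
\prod_{j=1}^n\frac{\prod_{a=1}^{2F}\Gamma(t_az_j^{\pm1};p,q)}
{\Gamma(z_j^{\pm2};p,q)}\frac{dz_j}{2\pi\ii z_j},
$$
where $\T$ is the unit circle. By \cite[Theorem 3.1]{R}, if
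$\prod_at_a=(pq)^{m+1}$ and $|pq|^{1/2}<|t_a|<1$, then
\begin{equation}\label{rains}
I_n(t)=\prod_{a<b}\Gamma(t_at_b;p,q)\;I_m(\sqrt{pq}/t).
\end{equation}
The case $n=1$, $m=0$ is the elliptic beta integral. Formula \eqref{rains} is the
only hypergeometric identity that we assume.

\section{The elliptic gamma function of a spherical space form}

Denote $\ee(x)=e^{2\pi\ii x}$, $p=\ee(\sigma)$, $q=\ee(\tau)$ and
$\omega=\sigma+\tau+1$. Let $G\subset U(2)$ be a finite group acting freely on
$S^3$. Every spherical three-manifold has the form $S^3/G$ \cite[\S4]{Sc}. We
require that $G$ commute with $\mathrm{diag}(\sigma,\tau)$. Thus either $G$ is
diagonal, or $\sigma=\tau$.

By a \emph{module} we mean a finite-dimensional representation of $G$ with a
commuting diagonalizable operator $\mathsf u$, called its logarithm. Logarithms
add under tensor products, which we write as ordinary products. Let $\br u$ be the
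trivial one-dimensional representation with logarithm $u$. Virtual modules form
the ring $\cR=R(G)[\C]$, where $R(G)$ is the representation ring. Let $Q=\C^2$ with
logarithm $\mathrm{diag}(\sigma,\tau)$, and put
$$
\cS=\bigoplus_{k\ge0}\Sym^kQ,\qquad D=\det Q,\qquad \kappa=D\br1,\qquad \Xi=1-Q+D.
$$
For a module $M$ and $h\in G$ define
$$
\gamma(M)=\frac{\det\big(1-\ee(\mathsf u)\mid(M^*D\cS)^G\big)}
{\det\big(1-\ee(\mathsf u)\mid(M\cS)^G\big)},\qquad
b_h(M)=\CT\frac{\tr(he^{s\mathsf u}\mid M)}{(e^s-1)\det(1-he^{s\mathsf u}\mid Q)},
$$
where $\CT$ is the constant term of the Laurent series at $s=0$. The elliptic gamma
function of $S^3/G$ is
\begin{equation}\label{Gamma}
\Gamma(M)=\ee\Big(\frac1{|G|}\sum_{h\in G}b_h(M)\Big)\gamma(M).
\end{equation}
For $G=1$ we have $\gamma(\br u)=\Gamma(\ee(u);p,q)$. For cyclic
$G\subset SU(2)$ and $\dim M=1$ the product $\gamma(M)$ is the lens space gamma
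function of \cite{BNY}. The exponential in \eqref{Gamma} is the Casimir factor. It
takes the place of the normalizing multipliers of \cite{S18,KY}.

Since $\Gamma(M+M')=\Gamma(M)\Gamma(M')$, the function $\Gamma(M\br s)$ is defined
and meromorphic in $s$ for all $M\in\cR$. If it has order $-k$ at $s=0$, we set
$\Gamma(M)=\lim_{s\to0}(1-\ee(s))^k\Gamma(M\br s)$. When $M$ depends on parameters,
this rule is applied at their generic values and the result is continued
meromorphically. We have
\begin{equation}\label{basic}
\Gamma(\Xi M)=1,\qquad \Gamma(M)\Gamma(\kappa M^*)=1,
\end{equation}
the second relation being valid for $k=0$. Indeed, $\Xi\cS=1$ and $\Xi^*D=\Xi$.
Hence each eigenvalue $u$ of $\mathsf u$ on $M^G$ contributes to $\Gamma(\Xi M)$ the
factor $\ee(u-\frac12)(1-\ee(-u))/(1-\ee(u))=1$. The second relation follows from
$\gamma(\kappa M^*)=1/\gamma(M)$ and $b_h(\kappa M^*)=-b_{h^{-1}}(M)$.

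We call two elements of $\cR$ \emph{congruent} if they agree modulo the ideal
$(\Xi,\br1-1)$. The corresponding functions $\Gamma(M\br s)$ have the same zeros
and poles.

For $R\in R(G)$ the term $b_1(R\br u)$ is $\dim R$ times an odd cubic polynomial in
$u-\omega/2$. The rest of the exponent in \eqref{Gamma} is affine in $u$, with slope
$$
\eta(R)=\frac1{|G|}\sum_{h\ne1}\frac{\tr(h\mid R)}{\det(1-h\mid Q)}.
$$
Clearly,
\begin{equation}\label{eta}
\eta(DR^*)=\eta(R),\qquad \eta(\Xi R)=\dim R^G-\dim R/|G|.
\end{equation}
We shall also use the isomorphism
\begin{equation}\label{Kth}
(\dim,\det):\ R(G)/(\Xi)\longrightarrow\Z\oplus\mathrm{Hom}(G,\C^*).
\end{equation}
It holds because $R(G)/(\Xi)=K^0(S^3/G)$ \cite[\S2.7]{A}, and complex bundles on a
three-manifold are classified by their rank and first Chern class.

\section{A $C_n$ integral of type I}

Fix a one-dimensional module $\eps$ with logarithm $2v$. It generalizes the
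discrete variable $\eps$ of \cite{S18}. Put $M^\vee=\eps M^*$ and
$\ad V=\eps^{-1}\Sym^2V$.

Irreducible representations $R$ of $G$ are given the logarithm $0$. We call $R$
symplectic if $\Lambda^2R$ contains $\eps|_G$. In this case Section \ref{curve}
provides a module $N$ with $R\br v\equiv N+N^\vee\bmod\Xi$, and we define
$$
R^+=R,\qquad R^-=\big(N\br{\tfrac12}+N^\vee\br{-\tfrac12}\big)\br{-v}.
$$
The module $R^-$ is congruent to $R\br{\frac12}$, and it serves only to fix the
Casimir factor. A \emph{block} is an irreducible representation of $G$ or a module
$R^-$, for any $\eps$ and $N$. Duals of blocks are blocks.

We define an $\eps$-symplectic sum-integral by
\begin{equation}\label{measure}
\int_nf(V)\,dV=\sum_U\frac1{2^{|U|}}\sum_{k\ge0}\frac1{2^kk!}\sum_{R_1,\dots,R_k}
\int_{[0,1]^k}\frac{f(V)}{\Gamma(\ad V)}\,dx_1\cdots dx_k,
\end{equation}
$$
V=U\br v+\sum_{j=1}^k\Big(R_j\br{v+x_j}+(R_j\br{v+x_j})^\vee\Big).
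$$
Here the $R_j$ are irreducible, $U$ is a sum of $|U|$ distinct modules $R^\pm$ with $R$
symplectic, and only the terms with $\dim V=2n$ are kept.

This is the sum over flat connections. The centralizer of an $\eps$-symplectic
representation of $G$ is a product of unitary, symplectic and orthogonal groups,
and \eqref{measure} is the Weyl integration formula for it, summed over all
representations. The module $U$ records the unpaired eigenvalues $\pm1$ in the
orthogonal factors. The Haar density is the part of $1/\gamma(\ad V)$ coming from
$(\ad V)^G$. For abelian $G$ we have $U=0$, $k=n$, and \eqref{measure} is an
$n$-fold sum of $n$-fold integrals.

Let $A=\sum_aR_a\br{w_a}$, where the $R_a$ are blocks, satisfy the balancing condition
\begin{equation}\label{bal}
\dim A=2F,\qquad \eps^F\det A=\kappa^{m+1}.
\end{equation}
The type I integral
$$
I_n(\eps,A)=\int_n\Gamma(VA)\,dV
$$
is holomorphic in the domain $\im(w_a+v)>0$. The pair $\tilde\eps=\kappa\eps^{-1}$,
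$A^*$ satisfies \eqref{bal} with $n$ and $m$ interchanged.

\begin{theorem}\label{main}
Let $G\subset U(2)$ be any finite group acting freely on $S^3$ and commuting with
$\mathrm{diag}(\sigma,\tau)$. Suppose that \eqref{bal} holds and
$0<\im(w_a+v)<\im\omega/2$ for all $a$. Then
\begin{equation}\label{trafo}
I_n(\eps,A)=\Gamma(\eps\Lambda^2A)\,I_m(\kappa\eps^{-1},A^*).
\end{equation}
In particular, for $m=0$ and $\im(w_a+v)>0$,
\begin{equation}\label{eval}
\int_n\Gamma(VA)\,dV=\Gamma(\eps\Lambda^2A).
\end{equation}
\end{theorem}

The proof is completed in Section \ref{comparison}. We begin with the periodicity
of the integrand. For $V\in\cR$ put
$$
\sM(V)=VA-\ad V-m(V-V^\vee),\qquad \Phi(V)=\Gamma(\sM(V)).
$$
In \eqref{measure} we have $V=V^\vee$, so that $\Phi(V)$ is the integrand of $I_n$.

\begin{lemma}\label{period}
On the set of $V\in\cR$ with $\dim V=2n$ and $\det V=\eps^n$, the number
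$b_1(\sM(V))$ is constant, and $\Phi(V)$ depends only on the congruence class of $V$.
\end{lemma}

\begin{proof}
Let $v+x_i$ be the logarithms of $V$, counted with signs, and $s_r=\sum x_i^r$.
Then $s_1=0$. The sum of $u-\omega/2$ over the logarithms $u$ of $\sM(V)$ is
therefore constant. By \eqref{bal}, the sum of $(u-\omega/2)^3$ is a constant plus
$$
\big(2F-(2n+4)-2m\big)s_3+3\big((m+1-F)\omega+(n+1)\omega\big)s_2=0.
$$
This proves the first claim.

Let $\psi^2$ be the Adams operation. Since $\psi^2\Xi=\Xi(1+Q+D)$, the ideal
$(\Xi)$ is stable under $\Sym^2$, as well as under duality. By \eqref{basic},
$\Phi(V)$ depends only on $V\bmod\Xi$. It remains to compare $V=\sum R_j\br{u_j}$
with $\sum R_j\br{u_j+k_j}$, where $R_j\in R(G)$, $k_j\in\Z$, and $R=\sum k_jR_j$
has dimension zero. Only the terms $b_h$ with $h\ne1$ change, and $\Phi$ is multiplied
by $\ee(\nu(R))$, where
\begin{equation}\label{nu}
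\nu(R)=\eta\big(RA-\eps^{-1}(RV+\psi^2R)-m(R+R^\vee)\big)
\end{equation}
and all modules are regarded in $R(G)$. We show that $\nu(R)\in\Z$. By \eqref{Kth}
it suffices to take $R=\Xi Y$, or $R=L-1$ with $\dim L=1$.

In the first case the argument of $\eta$ is $\Xi Y'$ with
$\dim Y'=(2F-2n-4-2m)\dim Y=0$, and \eqref{eta} applies. In the second case
\eqref{eta} gives $\eta(R(1+DL^{-1}))=0$. Hence $\nu(R)=\eta(RY)$ with
$$
Y=A-\eps^{-1}(V+L+1)-m(1-\eps L^{-1})-(m+1)(1+DL^{-1}).
$$
By \eqref{bal}, $\dim Y=0$ and $\det Y=1$. Thus $Y\in(\Xi)$, and $RY$ is $\Xi$ times
an element of dimension zero.
\end{proof}

So the integrand is $1$-periodic in each $x_j$ and does not depend on the choice
of $N$. We now make two reductions in Theorem \ref{main}.

First, \emph{we may assume that $\sigma/\tau$ is a positive rational number.} If
$\sigma\ne\tau$, then $G$ is diagonal and both sides of \eqref{trafo} are holomorphic
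in $\sigma,\tau$ and the other parameters on a convex domain. The hypersurfaces
$\sigma/\tau\in\mathbb Q_{>0}$ form a set of uniqueness there.

Second, \emph{we may assume that $A$ contains a one-dimensional block.} Let
$\tilde v=\omega/2-v$, take a real $x_0\notin\frac12\Z$, and put
$Y=\br{\tilde v+x_0}+\tilde\eps\br{-\tilde v-x_0}$. For small $\delta\in\ii\mathbb R_{>0}$
apply \eqref{trafo}, with $m+1$ in place of $m$, to
$A_\delta=A\br{\delta/F}+Y\br{-\delta}$, and let $\delta\to0$. The left-hand side
tends to $I_n(\eps,A)$, because $\Gamma(VY)=1$ by \eqref{basic}. On the right, let $W$
be the integration variable. The prefactor $1/\Gamma(\tilde\eps\Lambda^2A_\delta^*)$
contains $1-\ee(2\delta)$. Together with the singular factors of the integrand this gives
the Poisson kernel
$$
\frac{1-\ee(2\delta)}{(1-\ee(\delta+x_j-x_0))(1-\ee(\delta-x_j+x_0))}.
$$
When several variables approach the singular point, the Haar density cancels all
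but one of the singular denominators. Hence the limit sets $W=W'+Y$. This happens
in $2k$ ways, which turns $1/(2^kk!)$ into the weight of $W'$. At $\delta=0$,
$$
WA_0^*-\ad W-\tilde\eps\Lambda^2A_0^*=W'A^*-\ad W'-\tilde\eps\Lambda^2A^*,
$$
and we obtain \eqref{trafo} for $A$.

\section{An orbifold curve and the Bethe equation}\label{curve}

Let $\sigma=r_1\sigma_0$ and $\tau=r_2\sigma_0$ with coprime positive integers
$r_1,r_2$. Denote by $T$ the group of matrices $\mathrm{diag}(c^{r_1},c^{r_2})$,
$c\in\C^*$, and put
$$
\hG=GT,\qquad\beta=|G\cap T|\,\sigma_0,\qquad y=\ee(\beta),\qquad M(j)=M\br{-j\beta}.
$$
An algebraic representation of $\hG$ is a module, whose logarithm is the action of
$\mathrm{diag}(\sigma,\tau)\in\mathrm{Lie}\,T$. Every irreducible module has the form
$S\br x$ with $S$ an irreducible representation of $\hG$. This form is unique up
to the relation $S\br x=S(1)\br{x+\beta}$.

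The quotient $X=[(\mathrm{Spec}\,\cS\setminus0)/\hG]$ is an orbifold curve of genus
zero with at most three orbifold points. A vector bundle on $X$ extends over the
origin to a free graded $\cS$-module. So isomorphism classes of bundles correspond
to those of representations of $\hG$. We have $K(X)=R(\hG)/(\Xi)$ and
$$
H^0(X,M)=(M\cS)^{\hG},\qquad H^1(X,M)^*=(M^*D\cS)^{\hG},
$$
so that $D$ is the canonical bundle. The line bundle $\cO(1)=\br{-\beta}$ has
positive degree. The stabilizer of each point acts faithfully on it, because $G$
acts freely on $S^3$. Every homomorphism $K(X)\to\Z$ has the form $M\mapsto\chi(ME)$
with $E\in K(X)$, where $\chi$ is the Euler characteristic, since $X$ carries a
tilting bundle \cite{GL}.

Saturating subspaces of the generic fibre, we see that every bundle has a filtration
with line bundle quotients, and that every symplectic bundle has a Lagrangian
subbundle. If $R$ is symplectic and $R\br v=S\br x$, we take $N=N_0\br x$ with
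$N_0\subset S$ Lagrangian. This is the module used in the definition of $R^-$.

For $M\in K(X)$ and $z=\ee(u)$ the definition \eqref{Gamma} becomes
\begin{equation}\label{chi}
\Gamma(M\br u)=\ee(\tilde b(M,u))\prod_{j\ge0}(1-zy^j)^{-\chi(M(j))}
\prod_{j<0}(1-z^{-1}y^{-j})^{-\chi(M(j))},
\end{equation}
where $\tilde b(M,u)=\CT\,(e^s-1)^{-1}\sum_{j\ge0}\chi(M(j))e^{s(u+j\beta)}$ is a
polynomial in $u$. The series is summed as a rational function of $e^{s\beta}$. To get
\eqref{chi}, apply $1-\ee(w)=\ee(w-\frac12)(1-\ee(-w))$ to the finitely many factors
coming from $H^0(M(j))$ with $j<0$ and from $H^1(M(j))$ with $j\ge0$.

Let $o$ denote an ordinary point of $X$, and also its class in $K(X)$. Then
$$
\vartheta(u):=\frac1{\Gamma(o\br u)}
=\ee\Big(\frac{(2u-1-\beta)^2}{8\beta}-\frac{1+\beta^2}{24\beta}\Big)\theta(\ee(u);y)
$$
satisfies
\begin{equation}\label{theta}
\vartheta(u+\beta)=\vartheta(1-u)=\vartheta(u),\qquad
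\vartheta(u+1)=\vartheta(-u)=-\ee(u/\beta)\vartheta(u).
\end{equation}

The substitution $(V,\eps,A)\to(V\br w,\eps\br{2w},A\br{-w})$ preserves the integral, so
we may assume that $\eps\in\Pic X$. Modulo $\Xi$ we write
$A=\sum_{a=1}^{2F}A_a\br{u_a}$ with line bundles $A_a$. The $u_a$ coming from one
block can be taken equal modulo $\Z$. By \eqref{bal}, $\sum u_a=m+1+l\beta$ for some
$l\in\Z$. With $t_a=\ee(u_a)$ and $z=\ee(x)$ define
\begin{equation}\label{P}
\Theta(x)=\ee\Big(\frac{(n+1)x}\beta\Big)\prod_{a=1}^{2F}\vartheta(u_a+x),\qquad
P(x)=\frac{\Theta(-x)}{\Theta(x)}=z^{2(F-l)}\prod_{a=1}^{2F}
\frac{\theta(t_a/z;y)}{\theta(t_az;y)}.
\end{equation}
The function $P$ has periods $1$ and $\beta$, and $P=1$ at the four half-periods. We call
the parameters \emph{regular} if $u_a+u_b\notin\Z+\beta\Z$ for all $a,b$ and the
Bethe equation $P(x)=1$ has only simple roots. Its roots other than the
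half-periods are then $\pm x_1,\dots,\pm x_{n+m}$.

Put $o_x=o(\br x-\br{-x})$. Let $V$ be a sum of pairs $S\br{x'}+S^\vee\br{-x'}$ of total
rank $2n$. Since $oM=(\rk M)o$, $o^*=-o$ and $\psi^2o=2o$, we have
$$
\sM(V+o_x)-\sM(V)=o_xA-o_{2x}-\sum\rk S\,(o_{x+x'}+o_{x-x'}).
$$
By \eqref{theta}, $\Gamma(o_w)=-\ee(w/\beta)$ for generic $w$, while $\Gamma(o_0)=1$.
Therefore
\begin{equation}\label{shift}
\frac{\Phi(V+o_x)}{\Phi(V)}=
\begin{cases}-P(x)&\text{for generic }x,\\
\hphantom{-}P(x)&\text{if }x=x'\text{ is generic and the corresponding }S\text{ has rank }1.
\end{cases}
\end{equation}
For regular parameters and an $n$-element set $I\subset\{1,\dots,n+m\}$ we define
\begin{equation}\label{BI}
B_I=\prod_{i\in I}\frac{2\pi\ii}{P'(x_i)}\sum_{(L_i)}
\Phi\Big(\sum_{i\in I}\big(L_i\br{x_i}+L_i^\vee\br{-x_i}\big)\Big),
\end{equation}
where each $L_i$ runs over the finite group $\Pic X/\Z\,\cO(o)$. By \eqref{shift}
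and Lemma \ref{period}, this does not depend on the representatives of $L_i$ and
$\pm x_i$.

\begin{theorem}\label{bethe}
Suppose that $A$ contains a one-dimensional block, that $\im(w_a+v)>0$ for all $a$,
and that the parameters are regular. Then $I_n(\eps,A)=\sum_{|I|=n}B_I$.
\end{theorem}

\section{Reduction to a finite sum}

We first prove an identity for bundles with a symplectic form with values in $\eps$.
The slope of an irreducible $S$ is $\mu(S)=(v-\log S)/\beta\in\mathbb Q$. Thus
$\mu(S^\vee)=-\mu(S)$ and $\mu(S(1))=\mu(S)+1$. Put $\varphi(\mu)=\mu/(1+|\mu|)$.

A symplectic bundle of rank $2n$ with a semisimple automorphism $g$ is recorded as
$V=\sum S_j\br{x_j}$, where the $S_j$ are irreducible and $g$ acts on $S_j$ by
$\zeta_j=\ee(x_j)$. For a homomorphism $\ell:K(X)\to\Z$ and $r\in\Z$ put
$$
p_{\ell,r}=\sum_j\ell(S_j)\zeta_j^r,\qquad\cD_\ell=\prod_j\zeta_j^{\ell(S_j)},\qquad
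\Delta=\prod_{\zeta\ne1}(1-\zeta)^{\chi((\ad V)_\zeta)},\qquad
|V|=\sum_j|\mu(S_j)|,
$$
where $(\ad V)_\zeta$ is the $\zeta$-eigenbundle. The first three expressions also make
sense for virtual $V$. Fix the class of the underlying bundle in $K(X)$; there are
finitely many choices. Let $\cI[f]$ be the sum-integral \eqref{measure}, restricted to
this class, with the following changes. The density $1/\Gamma(\ad V)$ is replaced by
$\Delta$. The pair $(R_j,x_j)$ is replaced by $S\br x$, with $S$ irreducible and $x$ on the
circle
\begin{equation}\label{C0}
|\ee(x)|=2^{-\varphi(\mu(S))}.
\end{equation}
Finally, $U\br v$ is replaced by a sum of distinct terms $S$ and $S\br{\frac12}$ with
$S$ irreducible and symplectic.

Let $z_1^{\pm1},\dots,z_n^{\pm1}$ be the eigenvalues of $g$ on the fibre at $o$.
For the root system $C_n$ put $\cW=\prod_{\alpha>0}(z^{-\alpha/2}-z^{\alpha/2})$
and $\cA f=\cW^{-1}\sum_w\mathrm{sgn}(w)f(V,wz)$, where $w$ runs over the Weyl group.

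\begin{lemma}\label{bott}
Suppose that $\lambda=\ell(o)+n+1>0$. Let $H(V)$ be a polynomial in the functions
$p_{\ell',r}$, let $f(z)$ be a Laurent polynomial, and write $z_1=\ee(x)$. Then
$$
\cI\big[\cD_\ell\,\cA\big(f(z)\{H(V)-z_1^{2\lambda}H(V+o_x)\}\big)\big]=0.
$$
\end{lemma}

\begin{proof}
We follow \cite[\S\S1, 3]{TW}. Let $\fM$ be the smooth stack of symplectic bundles
of the given class. Its points are the symplectic representations of $\hG$: the
constant term of a symplectic form is nondegenerate, and the other terms are removed
by the square root of a unipotent automorphism. Bounding the slopes exhausts $\fM$ by
open substacks with finitely many points.

The automorphism group of a point $V$ is $K_V\ltimes N_V$, where $K_V$ is the
centralizer of $\hG$ and $N_V$ is unipotent. The normal space is $E=H^1(\ad V)$. A
central one-parameter subgroup of $K_V$ acts on each $S$ with a weight proportional
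to $\mu(S)$. Its weights are positive on $\mathrm{Lie}\,N_V$ and negative on $E$. The
local cohomology of a perfect complex $\cF$ along $V$ is filtered by the cohomology of
$K_V\ltimes N_V$ with coefficients in $\cF_V\otimes\det E\otimes\Sym^rE$, shifted by
$\dim E$. Hence it is finite-dimensional, and it vanishes if all weights of
$\cF_V\otimes\det E$ are negative. Its Euler characteristic is the integral of
$$
\tr(g^{-1}\mid\cF_V)\,\frac{\det(1-g\mid\mathrm{Lie}\,N_V)}{\det(1-g\mid E)}
$$
over a central translate of the compact form of $K_V$ on which all eigenvalues of $g$
on $E$ exceed $1$ in modulus. Condition \eqref{C0} defines such a translate. By the Weyl
formula, we get the contribution of $V$ to $\cI[\tr(g^{-1}\mid\cF)]$. We refer to this
trace as the character of $\cF$.

Every $\ell$ is an Euler characteristic with a twist. So $\cD_\ell$ is the character of
a determinant line bundle, and $H$ is a linear combination of characters of direct
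summands of tensor products of complexes $R\Gamma(X,V\otimes E')$ and their duals.
Let $\cF$ be the product of this line bundle, one such summand, and a bundle associated
with the fibre $V_o$. By Riemann--Roch the weights of $\cF_V\otimes\det E$ are
$$
-\lambda\deg\cO(1)\sum_j\rk S_j\,\mu(S_j)^2+O(1+|V|),
$$
where $\det E$ accounts for the term $n+1$ in $\lambda$. So the local cohomology
vanishes for all but finitely many $V$. Therefore $R\Gamma(\fM,\cF)$ is
finite-dimensional, and its Euler characteristic is $\cI$ of the character.

Let $\fM_1\to\fM$ be the bundle of complete isotropic flags in $V_o$, and let
$z_1,\dots,z_n$ be the eigenvalues on the successive quotients, starting from the top.
Allow also the corresponding line bundles as factors of $\cF$. By the Weyl character
formula, a combination of such complexes with character $f_1(V,z)$ has the
Euler characteristic
$$
\chi_1(f_1)=\cI[\cA(z^{-\varrho}f_1)],\qquad z^\varrho=z_1^nz_2^{n-1}\cdots z_n.
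$$
Let $V'\subset V$ be the kernel of the map to the top quotient, so that
$V=V'+o\br x$. Forget $V$, keeping $V'$ with its form and the rest of the flag. This
makes $\fM_1$ the projectivization of the plane $V'^\vee/V'$ over another stack. The
plane has trivial determinant, since it is symplectic, and the tautological line $V/V'$ has
character $z_1^{-1}$. On such a $\mathbb P^1$-bundle the direct images of $(V/V')^{1+r}$ and
$(V/V')^{1-r}$ agree up to a shift by one degree.

Our characters are Laurent polynomials in $z_1$ whose coefficients are characters
of complexes of the same kind built from $V'$ and $z_2,\dots,z_n$. These complexes
are pulled back from the base and obey the same weight bound. Therefore
$\chi_1(z_1^{-1}f_1)$ changes sign under the substitution $z_1\to z_1^{-1}$,
$V\to V-o_x$ in $f_1$. This substitution multiplies $\cD_\ell$ by $z_1^{-2\ell(o)}$.
Taking $f_1=z_1z^\varrho\cD_\ell Hf$, we get
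$$
\cI[\cD_\ell\,\cA(Hf)]=-\cI\big[\cD_\ell\,
\cA\big(z_1^{-2\lambda}H(V-o_x)f(z_1^{-1},z_2,\dots)\big)\big].
$$
It remains to replace $z_1$ by $z_1^{-1}$ under $\cA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bethe}]
We keep $\sigma/\tau$ fixed and regard $\beta$ and the $w_a$, subject to \eqref{bal},
as parameters. Put $\alpha_a=\im u_a/\im\beta$, so that $\sum\alpha_a=l$.

\emph{Step 1. A convenient region.} Suppose that
\begin{equation}\label{region}
0<\alpha_a<\tfrac12\quad\text{for all }a,
\end{equation}
and let $y\to0$ with the $\alpha_a$ in a compact set. Then $0<l<F$, and uniformly for
$\frac14\le|z|\le4$,
\begin{equation}\label{asym}
P(x)=z^{2(F-l)}(1+o(1)),\qquad P(x+\beta/2)=z^{-2l}(1+o(1)).
\end{equation}
Hence for small $y$ all $2F$ roots of $P=1$ lie in these two annuli, near $|z|=1$,
and the parameters are regular. If the conditions $\im(w_a+v)>0$ are ignored,
\eqref{region} can always be satisfied, since twisting the one-dimensional block lets us
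take $l=1$. So the regular parameters form the complement of a proper analytic set.
As $\sum B_I$ is holomorphic there, it suffices to prove the theorem on one open set. In
Steps 2--4 we assume that \eqref{region} and $\im(w_a+v)>0$ hold together and that $y$
is small. Step 5 treats the case when they are incompatible.

\emph{Step 2. Deformation of the contours.} For $S\br x$ put $\xi=\im x/\im\beta$, and
call $\xi-\mu(S)$ its height. In \eqref{measure} each variable runs over the cycle $C$
formed by the circles of height zero, one for each irreducible representation of $G$.
The integrand is meromorphic, and the definition of $\gamma$ shows the following.
\begin{enumerate}
\item[(a)] The poles of $\Gamma(S\br xA)$ have negative height and
$\xi\equiv-\alpha_a\bmod1$.
\item[(b)] The factor $1/\Gamma(\ad V)$ can have a pole only if two irreducible
summands of $V$ have different heights and equal $\xi$ modulo $1$.
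\end{enumerate}
In (b), $R^-$ is replaced by the congruent module $R\br{\frac12}$.

Let $C_0$ be the sum of the circles \eqref{C0} over all $S$. Let $C_1$ be the sum of the
circles traced by $S\br{\beta/2+x}$ with $|\ee(x)|=2^{\varphi(\mu(S)-1/2)}$. For large $K$,
truncate $C_0$ to $|\mu|\le K$ and $C_1$ to $|\mu-\frac12|\le K-\frac12$. Both cycles are
invariant under $\vee$. We claim that $C$ may be replaced by $C_0-C_1$ in all variables.

We move the circles of negative height, and let their images under $\vee$ follow.
These are the circles of $C_0$ with $0<\mu\le K$ and those of $C_1$ with
$\frac12<\mu\le K$. All of them lie in the strip $0<\xi<\frac12$. In the order of increasing
$\xi$, the circles of $C_0$ come first, with increasing $\mu$, and then those of $C_1$, with
decreasing $\mu$. Move the circles of $C_0$ with the largest $\mu$ onto the circles of
$C_1$ with the same $S$, where they cancel. Repeat this until only $0<\mu\le\frac12$
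remain. Then move the remaining circles to $\xi=\mu$, in the order of decreasing $\mu$.

No pole of type (a) is met, by \eqref{region}. No pole of type (b) is met, since
equal values of $\xi$ modulo $1$ occur only at equal heights. At the end each circle of
height zero occurs once; for $\mu=\frac12$ its multiplicity is $1+1-1$. This proves the claim.

Each summand of $U\br v$ is congruent to $S\br x$ or $S\br{\beta/2+x}$, where
$x\in\{0,\frac12\}$ and $S$ is symplectic with values in $\eps_0=\eps$ or $\eps_1=\eps(1)$,
respectively. Expanding $(C_0-C_1)^k$, we therefore get a sum over $n_0+n_1=n$ of double
sum-integrals of $\Phi(V_0+V_1\br{\beta/2})$, where $V_i$ is $\eps_i$-symplectic of rank
$2n_i$. For $V_0$ the weights and contours are those of $\cI$. For $V_1$, with slopes
measured relative to $\eps_1$, the contours are inverted and each integration carries a
minus sign.

\emph{Step 3. The form of the integrand.} Write $V_i=\sum_jS_{ij}\br{x_{ij}}$ and apply
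\eqref{chi} to each term of
$$
V_0A+V_1A\br{\beta/2}-\eps^{-1}V_0V_1\br{\beta/2}
-\eps_0^{-1}\Sym^2V_0-\eps_1^{-1}\Sym^2V_1.
$$
The factors with $j=0$ in the last two terms give $\Delta(V_0)\Delta(V_1)$. By
\eqref{region}, all other factors are integer powers of quantities tending to $1$. Expanding
their logarithms, we write their product as $\exp\cE$. The terms of the series $\cE$ are
polynomials in the $p_{\ell,r}(V_i)$. For $\frac14\le|\ee(x_{ij})|\le4$ the sum of their
moduli is $o(1)(1+|V_0|+|V_1|)$, by Riemann--Roch. We claim that
\begin{equation}\label{form}
\Phi=c\,\cD_{\ell_0}(V_0)\cD_{\ell_1}(V_1)\Delta(V_0)\Delta(V_1)\exp\cE,
\end{equation}
where $c$, $\ell_0$, $\ell_1$ depend on $V_0,V_1$ only through their classes in $K(X)$.

To see this, let the $x_{ij}$ vary independently, allow $S_{ij}\in K(X)$ with fixed sums,
and add $1-\br{\sum\rk S_{ij}\,x_{ij}}$ to $V_0$, so that Lemma \ref{period} applies. Apply
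\eqref{chi} also to the term $m(V-V^\vee)$, whose products cancel for symplectic $V_i$.
The total exponent $\tilde b$ is a polynomial in the $x_{ij}$, and $\ee(\tilde b)$ is
$1$-periodic in each of them by the lemma. So $\tilde b$ is affine with integer slopes.
Its value at $0$ depends only on the two classes, and its derivative in $x_{ij}$ at $0$ is
an additive function $\ell_i(S_{ij})$. This proves \eqref{form}. Being integral, the $\ell_i$
do not depend on the continuous parameters.

Put $\lambda_i=\ell_i(o)+n_i+1$. For generic $x$ the substitution $V_i\to V_i+o_x$
multiplies $\Delta(V_i)$ by $-z^{2n_i+2}$. Comparison with \eqref{shift} gives
\begin{equation}\label{level}
z^{2\lambda_i}\exp\big(\cE(V_i+o_x)-\cE(V_i)\big)=P_i(z):=P(x+i\beta/2),\qquad i=0,1.
\end{equation}
By \eqref{asym}, $\lambda_0=F-l>0$ and $\lambda_1=-l<0$.

In the $V_1$ integrals we substitute $g\to g^{-1}$. With $k$ integration variables we
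have $\chi((\ad V_1)_1)=k$, so $\Delta(V_1)$ is multiplied by
$(-1)^{k+\chi(\ad V_1)}\cD_{\ell'}^{-1}$. Here $\ell'(S)=\chi(\eps_1^{-1}(SV_1+\psi^2S))$,
and $\ell'(o)=2n_1+2$. Thus the signs $(-1)^k$ disappear, and the $V_1$ sum-integral
also takes the form $\cI$, with $\lambda=-\lambda_1>0$.

Twisting a pair $S\br x$, $S^\vee\br{-x}$ by $\cO(o)$, $\cO(-o)$ multiplies
$\cD_\ell\Delta$ by $\pm\ee(2\lambda x\rk S)$. Up to such twists there are finitely many
rational functions $\cD_\ell\Delta$. Their poles are at a distance at least
$\mathrm{const}\,(1+|V|)^{-2}$ from the contours \eqref{C0}. So for $\lambda>0$ we have
$|\cD_\ell\Delta|=O(2^{-c'|V|})$ on the contours, with $c'>0$ independent of $y$.
For small $y$ this dominates the growth of $\exp\cE$. Hence all sums converge
absolutely, and we may let $K\to\infty$.

\emph{Step 4. Summation.} Fix $n_0,n_1$. Let $\cA$ and $\cW$ now refer to
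$C_{n_0}\times C_{n_1}$. For $f$ holomorphic on $\frac14<|z_1|,\dots,|z_n|<4$, let $J(f)$
be the double sum-integral of $\Phi\,\cA f$. Approximate $\exp\cE$ by polynomials in the
terms of $\cE$, and $f$ by Laurent polynomials. Apply Lemma \ref{bott} to one of the $V_i$,
keeping the other fixed. The operator $\cA$ is bounded by Cauchy's estimates, so the
bounds of Step 3 allow us to pass to the limit. By \eqref{level},
$$
J\big((1-P_i(z_j))f\big)=0
$$
for every variable $z_j$ belonging to $V_i$.

The zeros of $1-P_i$ are simple. By interpolation in each variable, $J(f)$ is a
linear combination of the values of $f$ at the common zeros. Since $J$ is antisymmetric,
only the zeros with $\cW\ne0$ occur. Our sum-integral is a constant multiple of $J(\cW)$.
So we may multiply its integrand $\Phi$ by a polynomial $f_0$ in $\cW^2$ that equals $1$
at these points and is divisible by a high power of $\cW$.

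If $V_0$ or $V_1$ has an irreducible summand of rank greater than one, then $\cW=0$
identically and the term disappears. In the other terms $\Phi f_0$ is holomorphic in the
annuli. By \eqref{shift}, the sum over the twists of a line bundle by $\cO(o)$ is a
geometric series in $P_i$. We sum its two halves on the circles $|z|=2^{\pm1}$ on which
they converge. For both values of $i$, taking into account the sign of $C_1$, each
variable gives
$$
\Big(\oint_{|z|=1/2}-\oint_{|z|=2}\Big)\frac{\Phi f_0}{1-P_i(z)}\frac{dz}{2\pi\ii z}
=\sum_{P(x)=1}\frac{2\pi\ii\,\Phi f_0}{P'(x)},
$$
the sum being over the roots in the respective annulus. The weights
$1/(2^nn_0!\,n_1!)$ convert the total into $\sum_IB_I$.

\emph{Step 5. The general case.} Write each block $R_a\br{w_a}$, up to congruence, as
$S_a\br{u_a}$ with $S_a$ irreducible and $\rho_a:=(\log S_a+v)/\beta>-\frac12$. The
condition $\im(w_a+v)>0$ reads $\alpha_a>-\rho_a$. So the theorem is proved whenever
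\begin{equation}\label{feasible}
\sum_{a=1}^{2F}\max(0,-\rho_a)<l<F.
\end{equation}
The logarithms of the irreducible representations of $\hG$ of dimension $d\le2$ take
all values in $\sigma_0\Z$; for non-abelian $G$ use $D^j$ and $D^jQ$. As
$r_1+r_2\ge2$, we can choose such a representation $Y$ with
$-\frac12<\rho(Y)<-\frac12+(\sigma+\tau)/\beta$. Then $Y'=D\eps^{-1}Y^*(1)$ also
has $\rho(Y')>-\frac12$.

Adjoin to $A$ many pairs of blocks $Y,Y'$ with independent logarithms. Each pair
increases $m$, $F$ and $l$ by $d$. The length of the interval in \eqref{feasible} tends to
infinity, while $F-l$ stays fixed. Moreover, $l$ can be lowered by $1$ by raising
$\rho_a$ for the one-dimensional block. So \eqref{feasible} can be achieved, and the
theorem holds for the enlarged module.

It remains to remove one pair at a time. Take the pair in the form
$Y\br{u+\delta}+Y'\br{1+\beta-u}$ with a generic admissible $u$, restore the balancing by
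means of the one-dimensional block, and let $\delta\to0$. By \eqref{basic} the pair
drops out of the integral. It multiplies $P(x)$ by
$$
\Big(\frac{\vartheta(u+\delta-x)\vartheta(u+x)}{\vartheta(u-x)\vartheta(u+\delta+x)}\Big)^d .
$$
Thus there are $d$ new pairs of roots $\pm(u+c\delta+o(\delta))$, with distinct values
$c\ne0,1$, and $1/P'=O(\delta)$ at these roots. The factor
$\Gamma(VY\br{u+\delta})/\Gamma(VY\br u)$ of $\Phi$ stays bounded. Finally,
$1/\Gamma(\ad V)$ has at most a simple pole at $x_i=x_j$. Indeed, for a line bundle $L$,
the number $\chi(L)+\chi(L^{-1})$ equals $2$ minus the number of orbifold points at which
$L$ is nontrivial. Since $d\le2$, every $B_I$ containing a new root is $O(\delta)$. The other
terms tend to the $B_I$ of the smaller module. The theorem is proved.
\end{proof}

\section{The symmetry transformation}\label{comparison}

We now compare the terms of the two Bethe sums. Twisting one of the $A_a$, we may
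assume that $\sum u_a=m+1$. Fix $\beta$, regular $u_a$ with this sum, the roots $x_i$,
and the set $I$.

A \emph{datum} $\fd$ consists of an arbitrary orbifold curve $X$ of genus zero, with
canonical bundle $D$, and line bundles $\cO(1),\eps,A_1,\dots,A_{2F}$. We require that
$\eps^F\prod A_a=D^{m+1}$ and that all stabilizers act faithfully on $\cO(1)$. The degree of
$\cO(1)$ is unrestricted, and the positions of the orbifold points play no role.
Formula \eqref{chi} defines $\Gamma$ for any datum, and \eqref{shift} remains valid. Let
$B(\fd)$ be given by \eqref{BI}, and let
$$
\tilde B(\fd)=\Gamma(\eps\Lambda^2A)\prod_{i\notin I}\frac{-2\pi\ii}{P'(x_i)}
\sum_{(L_i)}\Gamma\big(WA^*-\tilde\eps^{-1}\Sym^2W\big),
$$
where $\tilde\eps=D\eps^{-1}\br1$ and
$W=\sum_{i\notin I}(L_i\br{x_i}+\tilde\eps L_i^{-1}\br{-x_i})$.

After $W$ is shifted by $\br{-\frac12}$, the dual integral has the parameters
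$\frac12-u_a$. By \eqref{theta}, its function \eqref{P} is $1/P(x+\frac12)$. So $\tilde B$ is
the term of the right-hand side of \eqref{trafo} labelled by the complement of $I$.
In view of Theorem \ref{bethe}, the next statement completes the proof of
Theorem \ref{main}; formula \eqref{eval} then extends to $\im(w_a+v)>0$ by analytic
continuation.

\begin{theorem}\label{match}
For every datum, $B(\fd)=\tilde B(\fd)$.
\end{theorem}

\begin{proof}
Both sides are locally holomorphic in the regular parameters. So we may take
$(\beta,u)$ outside a countable union of hypersurfaces. Call $\fd$ \emph{good} if
$B(\fd)=\tilde B(\fd)\ne0$.

\emph{Step 1. Theta function identities.} Computations of this kind appear in
\cite{CKW1}. Put $\pi_I(u)=\prod_{i\in I}\vartheta(u\pm x_i)$, and let $\pi(u)$ be the
product over all $i$. The function $f(x,x')=\ee(x/\beta)\vartheta(x\pm x')$ is
antisymmetric, and even in each argument. We have
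\begin{equation}\label{odd}
\Theta(x)-\Theta(-x)=C\,\ee(x/\beta)\vartheta(2x)\prod_{i=1}^{n+m}f(x,x_i)
\end{equation}
for a constant $C$. Indeed, both sides have the same zeros, have period $\beta$, and are
multiplied by $\ee(F(2x+1)/\beta)$ under $x\to x+1$. Setting $x=u_a$ gives
\begin{equation}\label{star}
\prod_{b\ne a}\vartheta(u_a+u_b)=C\,\ee(mu_a/\beta)\,\pi(u_a).
\end{equation}
It follows from \eqref{theta} and \eqref{star} that the substitution
\begin{equation}\label{flux}
A_a\to A_a+o,\qquad A_b\to A_b-o
\end{equation}
multiplies both $B$ and $\tilde B$ by $\pi_I(u_b)/\pi_I(u_a)$.

\emph{Step 2. A reference datum.} Let $\fd_0$ have $X=\mathbb P^1$, trivial $\cO(1)$
and $\eps$, and $\deg A_a=k_a$ with $\sum k_a=-2m-2$. Then
$\Gamma(M\br u)=\vartheta(u)^{-\chi(M)}$. Write $\Theta_i=\Theta(x_i)=\Theta(-x_i)$
and $f_{ij}=f(x_i,x_j)$. By \eqref{odd},
$$
-P'(x_i)=C\vartheta'(0)\,\ee(2x_i/\beta)\vartheta(2x_i)^2\,\Theta_i^{-1}\prod_{j\ne i}f_{ij},
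\qquad \Theta_i^2=\prod_a\vartheta(u_a\pm x_i).
$$
Take $\deg L_i=0$ in $B$ and $\deg L_i=-1$ in $\tilde B$. Using \eqref{theta} and
\eqref{star}, we find
$$
B(\fd_0)=\frac{(-1)^{n(n+1)/2}\prod_a\pi_I(u_a)^{-k_a}}
{C^n\prod_{i\in I}\Theta_i\prod_{i\in I,\,j\notin I}f_{ij}},
$$
$$
s_{n,m}:=\frac{\tilde B(\fd_0)}{B(\fd_0)}
=(-1)^{\frac{n(n+1)}2+\frac{m(m-1)}2+nm}\,\ee\Big(\frac{m(m+1)}{2\beta}\Big)
\frac{C^F\prod_{i=1}^{n+m}\Theta_i}{\prod_{a<b}\vartheta(u_a+u_b)}.
$$
Since $\prod_i\Theta_i^2=\prod_a\pi(u_a)$, the product of the relations \eqref{star}
gives $s_{n,m}^2=1$. So $s_{n,m}$ is a constant sign.

To find it, let $m>0$, $u_1=u$ and $u_2\to1-u$. Mark by $\flat$ the quantities
for the remaining parameters, which correspond to $(n,m-1)$. One root, say $x_1$, tends
to $u$. Solving $\Theta(x_1)=\Theta(-x_1)$ to first order, we get
$$
C\to-\ee(-u/\beta)C^\flat,\qquad
\frac{\Theta_1}{\vartheta(u_1+u_2)}\to
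-\frac{\ee(-u/\beta)\prod_{a>2}\vartheta(u_a\pm u)}{C^\flat\prod_{i>1}f(u,x_i)}.
$$
Moreover, $\Theta_i\to\ee(-u/\beta)f(u,x_i)\Theta_i^\flat$ for $i>1$, and
$$
\prod_{a>2}\vartheta(u_1+u_a)\vartheta(u_2+u_a)\to
\ee\big((m-(2F-2)u)/\beta\big)\prod_{a>2}\vartheta(u_a\pm u).
$$
Substitution gives $s_{n,m}=s_{n,m-1}$. Interchanging the two sides gives
$s_{n,m}=s_{m,n}$. Finally, $s_{0,0}=\Gamma(\Lambda^2A)=1$, because
$\vartheta(1-u)=\vartheta(u)$. Hence $\fd_0$ is good.

\emph{Step 3. Weighted projective lines.} Take $G=1$, $\sigma=r_1\beta$ and
$\tau=r_2\beta$. Then $X=\mathbb P(r_1,r_2)$ has two distinguished points, of orders
$r_1$ and $r_2$, and $\deg\cO(1)=1/(r_1r_2)$. We claim that all data with this
$(X,\cO(1))$ are good.

For $G=1$ formula \eqref{trafo} reduces to \eqref{rains}, because the constants $b_1$
on its two sides agree. Indeed, take $v=0$ and $h=\omega/2$. The sums of $u-h$ and of
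$(u-h)^3$ over the logarithms of $VA-\ad V$ are
$$
-n(2n+3)h,\qquad 2n\sum w_a^3-6nh\sum w_a^2+n(8m-2n+5)h^3,
$$
and the same values are obtained for $\Lambda^2A+WA^*-\ad W$. By Theorem \ref{bethe}
and analytic continuation, $\sum_I(B_I-\tilde B_I)=0$ for every choice of $\eps$ and $A_a$.

Under the substitutions \eqref{flux} the terms of this sum transform by distinct
characters. Indeed, for $I\ne J$ the ratio $\pi_I/\pi_J$ is a nonconstant elliptic function
of order at most $2n$, so it cannot take the same value at all $2F$ points $u_a$.
Hence $B_I=\tilde B_I$ for each $I$.

It remains to see that $B_I\not\equiv0$. Up to a constant factor, $\Theta$ is an arbitrary
entire function with the multipliers stated after \eqref{odd}. Fix its even part, with
simple zeros. Move a small odd part \eqref{odd} along a loop that permutes the
$x_i$ in a prescribed way. The $u_a$ stay close to the zeros of the even part and return to
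their initial values. So all $B_I$ are analytic continuations of each other. Their sum is
not identically zero, since the integral in \eqref{rains} is positive for positive
$p,q,t_a$. This proves the claim.

\emph{Step 4. Connected sums.} Given data $\fd_1,\fd_2$, let $X$ be the curve with
the orbifold points of both, placed at distinct positions. Define $\fd_1\#\fd_2$ by taking
for each of its line bundles the product $L_1L_2L_0^{-1}$ of the pull-backs of the
corresponding bundles of $\fd_1,\fd_2,\fd_0$. The canonical bundle obeys the same rule,
so this is a datum. We claim that
\begin{equation}\label{glue}
B(\fd_1\#\fd_2)B(\fd_0)=B(\fd_1)B(\fd_2),
\end{equation}
and likewise for $\tilde B$.

Classes of rank zero pulled back from $X_1$ and from $X_2$ have zero product, as they
are represented by sheaves with disjoint supports. Hence $L_1L_2L_0^{-1}=L_1+L_2-L_0$
in $K(X)$. For the same reason, relations $M=M_1+M_2-M_0$ between classes of equal rank
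are preserved by sums, products, duals and $\Sym^2$. Pull-backs preserve $\chi$. Thus
\eqref{chi} gives $\Gamma(M\br u)\Gamma(M_0\br u)=\Gamma(M_1\br u)\Gamma(M_2\br u)$, each
factor being computed for its own datum. Finally, $\Pic X/\Z\,\cO(o)$ is the product of the
corresponding groups for $X_1$ and $X_2$. This proves \eqref{glue}.

Consequently, if two of $\fd_1$, $\fd_2$, $\fd_1\#\fd_2$ are good, so is the third. The data
on $\mathbb P^1$ form a group with the neutral element $\fd_0$. It is generated by the data
with $\deg\cO(1)=1$, which are good by Step 3. So all data on $\mathbb P^1$ are good.

We proceed by induction on the largest order $r$ of an orbifold point. Any datum is
a connected sum of data with at most one orbifold point. So let $\fd$ have exactly one
such point, of order $r$. Then $\deg\cO(1)=b'/r$ with $b'$ prime to $r$. Choose $0<b<r$
with $bb'\equiv1\bmod r$. At the point of order $r$, the bundle $\cO(1)$ of
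$\mathbb P(r,b)$ has the same local character as that of $\fd$. Choose $\eps$ and $A_a$ on
$\mathbb P(r,b)$ with the same local characters at this point as in $\fd$. The bundle
$\eps^FD^{-m-1}\prod A_a$ has trivial local character there, so we can restore the balancing
by changing $A_1$. The resulting datum is good by Step 3. It has the form $\fd\#\fd'$,
where the only possible orbifold point of $\fd'$ has order $b<r$. Hence $\fd$ is good.
\end{proof}

\section{The beta integral of the Poincar\'e sphere}

Let $G\subset SU(2)$ be the binary icosahedral group. Take $p=q$, $n=1$, $m=0$,
$\eps=1$ and $A=\sum_{a=1}^6\br{w_a}$. There are three flat connections: the trivial one
and the irreducible representations $2=Q$ and $2'$. The adjoint representations of the
last two are $3$ and $3'$. The Poincar\'e series of $(R\cS)^G$ is
$\sum_{k\in E_R}q^k/((1-q^{12})(1-q^{20}))$, where \cite{Ko}
\begin{gather*}
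E_1=\{0,30\},\qquad E_2=\{1,11,19,29\},\qquad E_{2'}=\{7,13,17,23\},\\
E_3=\{2,10,12,18,20,28\},\qquad E_{3'}=\{6,10,14,16,20,24\}.
\end{gather*}
These sets are symmetric under $k\to30-k$. Therefore $\gamma(R\br u)=\gamma_R(\ee(u))$,
where
$$
\gamma_R(z)=\prod_{k\in E_R}\Gamma(q^kz;q^{12},q^{20}).
$$
The terms with $h\ne1$ contribute $\eta(R)(u-\omega/2)$ to the exponent in \eqref{Gamma}.
By \eqref{eta}, the numbers $120(\eta(R)-\eta(1)\dim R)$ are $-119,-236,-191,-284$ for
$R=2,3,2',3'$. The contributions proportional to $\dim R$ cancel between the two sides of
\eqref{eval}, as in Step 3 above. The remaining factors for the irreducible connections are
$q^2$ and $q^4$. They are the same for $R^+$ and $R^-$, because \eqref{nu} gives the even
values $\nu(R-\dim R)=-4$ and $-8$. Thus \eqref{eval} takes the following form.

\begin{theorem}
Let $|q|,|t_a|<1$ and $\prod_{a=1}^6t_a=q^2$. Then
\begin{multline}\label{ico}
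(q^{12};q^{12})_\infty(q^{20};q^{20})_\infty\Gamma(q^2;q^{12},q^{20})
\int_\T\frac{\prod_{a=1}^6\gamma_1(t_az^{\pm1})}{\gamma_1(z^{\pm2})}\frac{dz}{4\pi\ii z}\\
+q^2\,\frac{\prod_a\gamma_2(t_a)+\prod_a\gamma_2(-t_a)}{2\gamma_3(1)}
+q^4\,\frac{\prod_a\gamma_{2'}(t_a)+\prod_a\gamma_{2'}(-t_a)}{2\gamma_{3'}(1)}
=\prod_{1\le a<b\le6}\gamma_1(t_at_b).
\end{multline}
\end{theorem}

The irreducible connections cannot be omitted. For $t_a$ of order $q^{1/3}$ the integral
term alone differs from the right-hand side by $-q^2$ at the lowest order.

\section{A $C_n$ integral of type II}

\begin{theorem}\label{typeII}
Let $t$ be a one-dimensional module with $\im\log t>0$. Let $A=\sum R_a\br{w_a}$ have
dimension $6$ and contain a one-dimensional block. Suppose that $\im(w_a+v)>0$ and
$t^{2n-2}\eps^3\det A=\kappa$. Then
\begin{equation}\label{selberg}
\int_n\Gamma\big(VA+t\eps^{-1}\Lambda^2V\big)\,dV
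=\prod_{j=1}^n\Gamma(t^j)\,\Gamma(t^{j-1}\eps\Lambda^2A).
\end{equation}
\end{theorem}

\begin{proof}
We use the double integral argument of \cite{vDS,S18}. It is available because
Theorem \ref{main} allows non-abelian flavour modules. Denote the left-hand side
by $J_n(\eps,A)$. For $n=1$ the statement is \eqref{eval}. For $n>1$ write $A=A_5+L$ with
$\dim L=1$, and put
$$
\eps'=t\eps^{-1},\qquad L_0=t^{n-1}L,\qquad L_1=\eps'^{-1}L,\qquad L_2=\kappa t^{-n}L^{-1}.
$$
Consider
$$
\int_n\int_{n-1}\Gamma\big(VW+V(A_5+L_0)+W(L_1+L_2)\big)\,dW\,dV,
$$
where $V$ is $\eps$-symplectic and $W$ is $\eps'$-symplectic. Suppose first that
$\im\log t$ is small compared with all $\im(w_a+v)$. Then either integral, for a fixed value of
the other variable, satisfies the conditions of \eqref{eval}.

Integrate over $W$. The resulting factor $\Gamma(\eps'VL_2)$ cancels $\Gamma(VL_0)$ by
\eqref{basic}, and we obtain $J_n(\eps,A)/\Gamma(t^n)$. Now integrate over $V$ instead. The
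resulting factor $\Gamma(\eps WL_0)$ cancels $\Gamma(WL_2)$. Comparing the results, we get
$$
J_n(\eps,A)=\Gamma\big(t^n+\eps\Lambda^2A_5+t^{n-1}\eps LA_5\big)\,J_{n-1}(\eps',A'),
\qquad A'=\eps A_5+L_1.
$$
The pair $(\eps',A')$ is balanced for the rank $n-1$, and
$\eps'\Lambda^2A'=t\eps\Lambda^2A_5+\eps LA_5$. Induction gives \eqref{selberg}, and analytic
continuation removes the additional restriction on $t$.
\end{proof}

\section{Conclusion}

The two $C_n$ elliptic beta integrals and Rains' transformation hold on every spherical
three-manifold, once all flat connections are included. Theorem \ref{match} applies
beyond this class. It gives the equality of the dual Bethe terms for an arbitrary Seifert
fibration over a sphere, including those with an infinite fundamental group, for which we
have no representation of the form \eqref{measure}.

Several questions remain. We have not treated the root system $A_n$, where the
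determinant of $V$ has to be fixed, nor the $W(E_7)$ transformation of the type II integral
with eight parameters. The one-dimensional block in Theorem \ref{typeII} is required by the
recursion, and we do not know whether it is necessary. Finally, Step 4 in the proof of
Theorem \ref{match} does not use the particular form of the integrand. This suggests that other
identities valid on $S^3$ for independent $p$ and $q$ can be transferred to $S^3/G$ in the
same way.

\end{document}
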